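\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\UU}{\mathbb U}
\newcommand{\HH}{\mathbb H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\db}{\bar\partial}
\begin{document}

\title{On Beauville's question for non-uniruled lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a non-uniruled lagrangian submanifold of an irreducible
hyperk\"ahler manifold is a fiber of a holomorphic lagrangian fibration if
and only if its tangent bundle is pseudoeffective; in particular, one
non-zero vector field is enough.
\end{abstract}

Let $X$ be an irreducible hyperk\"ahler manifold of dimension $2n$, not
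necessarily projective, with symplectic form $\sigma$, and let $L\subset X$
be a compact connected lagrangian submanifold (it is projective, by
\cite{C}). Beauville's question \cite{B} is whether $L$ is a fiber of a
lagrangian fibration when it is a torus. This was settled by Greb, Lehn and
Rollenske \cite{GLR1} for non-projective $X$, and by Amerik \cite{A} and
Greb, Lehn and Rollenske \cite{GLR2} in dimension four. Hwang and Weiss
\cite{HW} then obtained an almost holomorphic fibration in every dimension.
Together with \cite{GLR1} and Matsushita's paper \cite{M2}, this gives the
following.

\medskip

{\bf Fact:} {\it Every lagrangian torus in $X$ is a fiber of a holomorphic
lagrangian fibration.}

\medskip

A torus has $n$ independent vector fields, and the proofs just quoted start
from the fibration of its neighbourhood by its deformations. Our aim is to
obtain the same conclusion from much less: {\it if $L$ is not uniruled and
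has one non-zero vector field, or if its tangent bundle is merely
pseudoeffective, then $L$ is a fiber of a holomorphic lagrangian fibration}
(Theorem 7; fibers are understood set-theoretically). We do not assume that
$L$ moves in $X$. Pseudoeffectivity is also necessary, and
non-uniruledness cannot be dropped. One consequence is that a minimal
lagrangian submanifold whose deformations cover $X$ is either of general
type or a fiber, as for curves on a K3 surface. An example at the end shows
that this is false without minimality, even when $L$ is birational to a torus.

The Fact is used at the last step; the work consists in showing that $L$
is an \'etale quotient of a torus. We first reduce to a product $F\times W$,
where $F$ is a torus and $T_W$ is not pseudoeffective (Proposition 5). The
tori $F\times\{w\}$ then deform and cover $X$. If $W$ is not a point, an
integral over this family vanishes for reasons of parity, and this forces
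the Ricci-flat metric to split (Proposition 6). The recent solution of the
hyperk\"ahler SYZ conjecture \cite{EM}, \cite{O}, which starts from an
isotropic line bundle, plays no role here.

\smallskip

By a {\it cover} we mean a connected finite \'etale cover. A vector bundle
$E$ on a projective manifold is {\it pseudoeffective} if
$\cO_{\mathbb P(E)}(1)$ is; the zero bundle is not. Thus, for $A$ ample, $E$
is not pseudoeffective exactly when there is a constant $C$ with
$H^0(S^jE\otimes A^l)=0$ for all $l\geq 0$, $j>Cl$ (see \cite[\S 2]{HP}).
The notion is invariant under covers. A bundle is pseudoeffective if one of
its positive symmetric powers has a non-zero section, or if it receives a
non-zero map from a hermitian flat bundle. Recall that $\sigma$ identifies
$T_L$ with the conormal bundle of $L$. We shall use several times the
following count of sections, which goes back to \cite{Ha} (see also \cite{Bo}).

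\medskip

{\bf Lemma 1:} {\it Let $W$ be a projective manifold and $\hat Z$ a smooth
formal neighbourhood of $W$, of dimension $d$, whose conormal bundle $N^*$
is not pseudoeffective. Let $\phi:\hat Z\to Z$ be a morphism to a projective
variety.

a) The Zariski closure of the image of $\phi$ has dimension at most $d$.

b) Suppose that $Z$ is smooth and $\phi$ is \'etale, and let $D$ be a
divisor on $Z$ which is numerically trivial on $W$. If $D$ is effective, it
is disjoint from $\phi(W)$. If $D$ is pseudoeffective, its numerical
dimension $\kappa_\sigma(D)$ is zero.}

\medskip

{\it Proof:} Fix an ample $A$ on $Z$. The pseudoeffective cone of
$\mathbb P(N^*)$ is closed, so there is a $C$ such that
$H^0(W,S^jN^*\otimes\phi^*A^l\otimes A_0)=0$ for $j>Cl$ and all numerically
trivial line bundles $A_0$. Filtering sections by their order along $W$, we
get $h^0(\hat Z,\phi^*A^l)=O(l^d)$, which proves a). In b), sections on $Z$
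inject into sections on $\hat Z$. Taking $l=0$, we see that a non-zero
section of $\cO(D)$ is non-zero on $W$, and so has no zeros there. Taking
$l=1$, we see that $h^0(Z,A(aD))$ is bounded in $a$, because numerically
trivial bundles on $W$ form a bounded family.

\medskip

The next two lemmas concern an arbitrary non-uniruled projective manifold
$L$. By \cite{CP}, torsion-free quotients of $\Omega^1_L$ have
pseudoeffective determinant. Hence subsheaves of $T_L$ have slope $\leq0$
for any polarization, and the saturated ones of slope zero have $c_1=0$. A
saturated subsheaf with $c_1=0$ is a polystable integrable subbundle, with an
integrable complement (\cite{LPT}, \cite[Lemma 2.1, Theorem 2.2]{PT}). If its
leaves are algebraic, then some cover of $L$ is a product, and the
subbundle is the tangent bundle of a factor (\cite[\S5]{LPT}, see also
\cite{DPPT}). Lemma 2 combines this with the flatness criterion of H\"oring
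and Peternell; the role of flat subbundles in this problem is discussed in
\cite{BL}.

\medskip

{\bf Lemma 2:} {\it After replacing $L$ by a cover, there is a hermitian flat
subbundle $U\subset T_L$, possibly zero, such that $T_L/U$ is not
pseudoeffective.}

\medskip

{\it Proof:} Let $T^0\subset T_L$ be the maximal subsheaf of slope zero,
with a Hermite--Einstein metric. All subsheaves of $T_L/T^0$ have negative
slope, so this quotient is not pseudoeffective. If $T^0$ is flat, we are done.

Otherwise, pass to a cover on which the closure of the holonomy group of
$T^0$ is connected, and choose a non-flat irreducible parallel summand $E$.
Then $c_1(E)=0$ and $T_L=E\oplus E'$. The complexified Lie algebra of that
closure acts irreducibly on a fiber of $E$. So does the semisimple part
$\mathfrak s$ of its image, which we view as a parallel subbundle of
${\rm End}\,E$. Since $\det E$ is flat, the curvature of $E$ has values in
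$\mathfrak s$, and the Atiyah class of $E$ lies in
$H^1(\Omega^1_L\otimes\mathfrak s)$. This class is not zero, for a
Hermite--Einstein bundle with $c_1=c_2=0$ is flat.

The Atiyah class of $T_L$ is the direct sum of those of $E$ and $E'$, and it
lies in $H^1(S^2\Omega^1_L\otimes T_L)$. Therefore that of $E$ lies in
$H^1(S^2E^*\otimes E)$. Parallel maps of hermitian bundles split, so it
comes from $H^1$ of the first prolongation
$$\mathfrak s^{(1)}=(E^*\otimes\mathfrak s)\cap(S^2E^*\otimes E).$$
Thus $\mathfrak s^{(1)}\neq0$. By the classification of Cartan and
Kobayashi--Nagano \cite{KN}, an irreducible semisimple complex linear Lie
algebra with non-zero first prolongation is $\mathfrak{sl}$ or
$\mathfrak{sp}$ in its standard representation. Hence all the symmetric
powers of $E$ and $E^*$ are stable, and remain so on covers.

After a further cover, the algebraic holonomy group of $E$ is connected
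\cite{BK}. By \cite[Theorem 1.1]{HP}, a pseudoeffective bundle of degree zero
with stable symmetric powers and connected algebraic holonomy is
numerically flat. So neither $E$ nor $E^*$ is pseudoeffective. Apply Lemma
1a) to the formal graph of the foliation $E$ along the diagonal of
$L\times L$: the conormal bundle is $E^*$, so the leaves are algebraic. On a
cover we get $L=L_1\times L_2$ with $E=T_{L_1}$. By the K\"unneth formula, an
exterior direct sum of non-pseudoeffective bundles is not pseudoeffective,
and we finish by applying induction to $L_2$.

\medskip

Suppose that $U$ has rank $r>0$, and let $\UU$ be its local system of flat
sections. Pereira and Touzet \cite[Theorems 1 and 3]{PT} prove two things.
First, the universal cover of $L$ is a product $\C^r\times M$, compatibly
with a splitting of $T_L$, and the sections of $\UU$ are the constant vector
fields of $\C^r$. We call their flows {\it translations}. Second, after a
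cover, a dense Zariski open subset $L^\circ$ has a smooth proper fibration
in abelian varieties, on which $U$ induces linear foliations. The monodromy
of $\UU$ may be infinite \cite[\S4]{PT}, so translations need not come from
automorphisms of a cover. We can nevertheless average over them.

\medskip

{\bf Lemma 3:} {\it There is a K\"ahler metric on $L$ whose lift to
$\C^r\times M$ is the product of the euclidean metric and a metric on $M$.}

\medskip

{\it Proof:} It suffices to find a translation invariant K\"ahler form on
$L$ and to restrict it to $M$. We do so by extending the action of the
abelian varieties from $L^\circ$ to $L$.

Fix a K\"ahler form $\omega$ in an ample class. Let $\HH$ be the polarized
variation of Hodge structure given by $H_1$ of the fibers, pulled back to
$L^\circ$. We identify $\HH_\R$ with the relative tangent bundle
$\mathfrak a$, which is seminegative for the Hodge metric. The squared Hodge
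norm of a constant vector field $u$ on a fiber is the mean value of
$|u|^2_\omega$. So the inclusion $U\subset\mathfrak a$ is a bounded
holomorphic section of $\UU^*\otimes\mathfrak a$. Its squared norm is
plurisubharmonic and bounded on $L^\circ$, hence constant. The curvature
formula then shows, as in the theorem of the fixed part, that the section
is flat for the Gauss--Manin connection. In other words $\UU$ is a real local
subsystem of $\HH_\R$.

By \cite[\S4]{De}, a polarized variation of this kind is a semisimple local
system, and its flat endomorphisms form a constant Hodge structure. A real
local subsystem $R$ is thus the image of a flat projector. Conjugating this
projector by $e^{i\theta}$, we see that $e^{i\theta}R$ is again a local
subsystem, isomorphic to $R$ by continuity. It follows that the complex span
$R+iR$ is a local subsystem, and that sums of isotypic components are
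complex subspaces.

In particular, the invariants of $\ker(\pi_1(L^\circ)\to\pi_1(L))$ form a
subvariation of $\HH$ containing $\UU$. It has no local monodromy, so it
extends to $L$ and defines an abelian scheme over $L$. Now work on $L$. Starting
from $\UU$, take alternately the smallest rational subspace and the smallest
complex subspace containing the previous one. Both operations preserve local
subsystems. We end with an abelian subscheme $\cA\to L$ such that
$\exp(U_x)$ is Zariski dense in $\cA_x$ for {\it every} $x\in L$.

We claim that the action $a:\cA|_{L^\circ}\to L$, $(x,g)\mapsto x+g$,
extends to $\cA$. Take a disc in $L$ with center $x$, all of whose other points
lie in $L^\circ$. Over this disc $a$ is a meromorphic map which commutes with
translations. Its indeterminacy locus is a proper analytic subset of $\cA_x$
invariant under $\exp(U_x)$, so it is empty. The resulting map $\cA_x\to L$
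sends $\exp(u)$ to the translate of $x$ by $u$, and by density it does not
depend on the disc. Every point in the closure of the graph of $a$ is
reached over such a disc. So this closure maps bijectively to $\cA$, which
proves the claim.

Locally on $L$, trivialize the bundle of real tori $\cA$ by the flat
connection. Each point $\theta$ of the real torus gives a holomorphic
section, and composing with $a$ we get a local holomorphic map
$\varphi_\theta$ to $L$, with $\varphi_0={\rm id}$. The mean value of the forms
$\varphi_\theta^*\omega$ is a global K\"ahler form. It is translation
invariant, since on $L^\circ$ the $\varphi_\theta$ form a fiberwise group
action containing the translations.

\medskip

Call a form with values in a tensor bundle of $L$ {\it invariant} if its
lift is invariant under translations. For the metric of Lemma 3, the
$\db$-laplacian is a sum $\Box_U+\Box_M$ of two non-negative operators, where
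$\Box_U$ is the euclidean laplacian acting on coefficients. Integration by
parts on $L$ shows that the invariant forms are the kernel of $\Box_U$. Hence
harmonic forms are invariant. Moreover $\db$, $\db^*$ and the Green operator
$G$ commute with $\Box_U$, so they preserve invariant forms. In particular,
invariant forms compute Dolbeault cohomology. This has the following
consequences.

\medskip

{\bf Lemma 4:} {\it a) The tangent bundle of every small deformation of $L$
receives a non-zero map from a hermitian flat bundle.

b) If $L$ is lagrangian in a holomorphic symplectic manifold $\cN$, its
formal neighbourhood contains a smooth coisotropic formal subspace
$\hat Z\supset L$ whose conormal bundle along $L$ is $U\subset T_L$.

c) Suppose moreover that $L=F\times W$, where $F$ is a torus and
$H^0(S^jT_W)=0$ for all $j>0$. Then, after shrinking $\cN$, the projection
$L\to W$ extends to a proper holomorphic submersion $p:\cN\to\cP$ onto a
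manifold containing $W$, with $p^{-1}(W)=L$.}

\medskip

{\it Proof:} a) The Kuranishi family is obtained by solving
$\xi=\xi_1+\frac12\db^*G[\xi,\xi]$ recursively, with $\xi_1$ harmonic. So
$\xi$ is invariant, and the real vector fields generating the translations
preserve the deformed complex structure. They give a non-zero map from
$\UU\otimes_\R\cO$ to the tangent bundle.

b) Let $\mathcal S=\prod_{j\geq0}S^jT_L$ be the Poisson algebra of formal
functions along the zero section of $T^*L$. By Darboux's theorem, the formal
functions on $\cN$ along $L$ are locally isomorphic to $\mathcal S$, by
Poisson isomorphisms inducing the identity on $\cO_L$. Two such isomorphisms
differ by $\exp\{h,\cdot\}$, for a unique section $h$ of the pronilpotent Lie
algebra $\mathfrak n=\prod_{j\geq2}S^jT_L$. Trivialize the resulting cocycle
by $C^\infty$ sections of $\mathfrak n$, order by order. This identifies formal
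functions with the $C^\infty$ sections of $\mathcal S$ killed by
$\db+\{\Phi,\cdot\}$, where
$$\Phi=\sum_{j\geq2}\Phi_j\in A^{0,1}(\mathfrak n),\qquad
\db\Phi+\tfrac12\{\Phi,\Phi\}=0.$$
A change of trivialization changes $\Phi$ by a gauge transformation.

We use the following standard observation (cf. \cite{GM}). Let
$\mathfrak m\subset A^{0,*}(\mathfrak n)$ be a differential graded Lie
subalgebra which is the product of its homogeneous parts in $j$. If the
inclusion is surjective on $H^1$ and injective on $H^2$, then $\Phi$ can be
taken in $\mathfrak m$. Indeed, if $\Phi_2,\dots,\Phi_{j-1}$ are in
$\mathfrak m$, the equation gives $\db\Phi_j\in\mathfrak m$. So
$\Phi_j-\db h\in\mathfrak m$ for some $h\in A^{0,0}(S^jT_L)$, and the gauge
transformation defined by $h$ moves $\Phi_j$ into $\mathfrak m$ without
changing the lower terms.

We may therefore take $\Phi$ invariant. A section $v$ of
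$\UU\subset S^1T_L$ then satisfies $\db v=\{\Phi,v\}=0$, so it is a formal
function. These functions vanish on $L$ and Poisson commute, and they
define the required $\hat Z$.

c) Let $z_i$ be linear coordinates on $F$ and $v_i=\partial/\partial z_i$.
We now take $\mathfrak m=\mathfrak m_1+\mathfrak m_2$, where $\mathfrak m_1$
and $\mathfrak m_2$ are the parts of order $\geq2$ of
$$\Lambda^*(d\bar z)\otimes\C[[v]]\qquad\mbox{and}\qquad
\prod_jA^{0,*}(W,S^jT_W)[[v]].$$
Note that $\{\mathfrak m_1,\mathfrak m\}=0$. The two cohomological conditions
follow from the K\"unneth formula and the assumption on $W$. So
$\Phi=\Phi'+\Phi''$ with $\Phi'\in\mathfrak m_1$, $\Phi''\in\mathfrak m_2$.

Over a polydisc around $w\in W$, the Dolbeault lemma allows us to remove
$\Phi''$ by a gauge transformation from $\mathfrak m_2$, and this leaves $\Phi'$
unchanged. Then the $v_i$ and the local coordinates of $T^*W$ centered at
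$(w,0)$ are formal functions. They fiber the formal neighbourhood of
$F\times\{w\}$ in $\cN$. Hence this torus has trivial normal bundle and
unobstructed deformations. The Douady space of $\cN$ is thus smooth near $W$.
The map from the universal family to $\cN$ is \'etale along $L$ and injective
on $L$, so it is an isomorphism near $L$.

\medskip

We return to a lagrangian submanifold $L\subset X$. Any cover of $L$ is
lagrangian in the corresponding cover $\cN$ of a tubular neighbourhood of
$L$, so Lemma 4 applies to it. It turns out that infinite monodromy cannot
occur here.

\medskip

{\bf Proposition 5:} {\it If $X$ is projective and $L$ is not uniruled, then
some cover of $L$ is a product $F\times W$, where $F$ is an abelian variety
and $T_W$ is not pseudoeffective. (Either factor may be a point.)}

\medskip

{\it Proof:} Replace $L$ by a cover as above; we may assume $U\neq0$. The
conormal bundle of $L$ in $\hat Z$ is $T_L/U$. By Lemma 1a), the Zariski
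closure of $\hat Z$ in $X$ has the same dimension as $\hat Z$. Normal
varieties being analytically irreducible, $\hat Z$ maps in an \'etale way to
the normalization of this closure. After resolving singularities we have a
projective manifold $Z$, an immersion $i:L\to Z$, and a morphism $\mu:Z\to X$
which is a coisotropic immersion near $i(L)$. There, the kernel of
$\mu^*\sigma$ is a regular foliation, and its restriction to $L$ is $U$.
Also $i^*K_Z=\det U^*$ is numerically trivial.

The manifold $Z$ is not uniruled. Indeed, a free rational curve $C$ is
tangent to the kernel of $\mu^*\sigma$, because
$\Omega^1_C\otimes\Omega^1_Z|_C$ has no sections. If $Z$ were uniruled, then
by passing to limits we would find a rational curve tangent to this kernel
through every point of $i(L)$. As $i(L)$ is a union of leaves, these curves
would lie in $i(L)$, and the original submanifold of $X$ would be uniruled.

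So $K_Z$ is pseudoeffective, and $\kappa_\sigma(K_Z)=0$ by Lemma 1b). In this
situation a multiple of $K_Z$ is effective \cite[Chapter V]{N}, and a minimal
model program leads to a terminal variety $Z'$ with $K_{Z'}\equiv0$
\cite{Dr}. By Lemma 1b) the pluricanonical divisor misses $i(L)$, so the
program does not change a neighbourhood of $i(L)$.

By the decomposition theorem \cite[Theorem 1.5]{HP}, there is a finite
morphism $A\times\prod Z_\nu\to Z'$, \'etale over the smooth locus, where $A$ is
an abelian variety and each $Z_\nu$ is a possibly singular Calabi--Yau or
irreducible symplectic variety. After a cover, $L$ is immersed in the smooth
locus of this product. The $Z_\nu$ have no reflexive one-forms, so our
two-form is a sum of forms on the factors, and on each $Z_\nu$ it is either
zero or symplectic. Its kernel is therefore the sum of a constant subbundle
of $T_A$ and of some of the $T_{Z_\nu}$.

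Suppose that some $T_{Z_\nu}$ occurs. Then the image of $L$ contains a copy
of $Z_\nu$, which must be smooth. On a cover of $Z_\nu$ the tangent bundle is a
direct summand of the pull-back of $U$, so it is flat. This makes $Z_\nu$ a
torus quotient, which it is not. Hence $U$ is trivial.

By Lieberman's theorem (see \cite[Theorem 1.1]{PT}), a cover of $L$ is
$F\times W$ with $F$ abelian and $H^0(T_W)=0$. As $T_L/U$ has no sections on any
cover, $U=T_F$, and so $T_W$ is not pseudoeffective.

\medskip

It remains to see that $F$ and $W$ cannot both have positive dimension. This
is where the irreducibility of $X$ enters.

Consider a proper submersion $p:Y^\circ\to P^\circ$ from a holomorphic symplectic
manifold of dimension $2n$, whose fibers are isotropic tori of dimension
$k=n-m$. Let $\cF$ be the relative tangent bundle, and let $\perp$ denote the
orthogonal for $\sigma$. Contraction with $\sigma$ gives a surjection
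$T_{P^\circ}\to p_*\cF^*$. Its kernel $\cG$ has rank $2m$, and
$\cF^\perp=dp^{-1}(\cG)$. The restriction of $\sigma$ to $\cF^\perp$ is the
pull-back of a non-degenerate form on $\cG$. Finally, $\cG$ is integrable,
since it is the common kernel of the closed holomorphic one-forms
$\eta_\gamma=\int_\gamma\sigma$, where $\gamma$ runs over $H_1$ of the fibers.
These are the usual action variables; similar foliations appear in \cite{HW}
and \cite{AC}.

\medskip

{\bf Proposition 6:} {\it Let $H$ be an ample line bundle on $X$. Let
$p:Y^\circ\to P^\circ$ be an abelian scheme of relative dimension $k$,
$0<k<n$, over a smooth quasi-projective variety. Let $q:Y^\circ\to X$ be an
\'etale morphism such that, on the fibers of $p$, the form $q^*\sigma$ is zero
and $q^*H$ is symmetric. Suppose that $P^\circ$ has a smooth projective
compactification $P$, with simple normal crossing boundary $\Delta$, and
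that $g:P\to B$ is a morphism onto a projective manifold whose general fibers
$P_b$ are closures of leaves of $\cG$. Then, for general $b$, some
component of $\Delta\cap P_b$ is not uniruled.}

\medskip

{\it Proof:} Uniruledness is invariant in smooth projective families. So
we assume that all these components are uniruled for general $b$, and look
for a contradiction.

Write $\sigma$ for $q^*\sigma$, and let $\iota$ be the involution $-1$ of
$Y^\circ$. Choose a smooth projective compactification $Y$ to which $p$, $q$
and $\iota$ extend as morphisms. Put
$$\sigma_\pm=\tfrac12(\sigma\pm\iota^*\sigma).$$
The involution acts by $-1$ on sections of
$p^*\Omega^1_{P^\circ}\otimes\cF^*$. Hence $\sigma_+=p^*\tau$ for a two-form
$\tau$, which is holomorphic on $P$ because $\sigma_+$ is holomorphic on $Y$.
The restriction of $\sigma$ to $\cF^\perp$ is $\iota$-invariant. So $\tau$ is
non-degenerate on $\cG$, and $\sigma_-$ restricts to zero on $\cF^\perp$.
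Like $\sigma$, the form $\sigma_-$ pairs $\cF$ perfectly with
$T_{Y^\circ}/\cF^\perp$. Its kernel $\cE$ is therefore a holomorphic
subbundle of rank $2m$ on $Y^\circ$, and
$$\cF^\perp=\cF\oplus\cE.$$
Let $\omega$ be the pull-back of the Ricci-flat K\"ahler form in $c_1(H)$.
We are going to prove that $\cE$ is parallel.

Take a general complete intersection curve $\Gamma\subset B$, or
$\Gamma=B$ if $k=1$. Its inverse images $P'\subset P$ and $Y'\subset Y$ are
smooth, of dimensions $2m+1$ and $2m+k+1$. Consider the closed form $\psi$ and
the number $I$ given by
$$\psi=\sigma_-\wedge\sigma_+^{m-1}\wedge\bar\sigma_+^{\,m},\qquad
I=\int_{Y'}\psi\wedge\omega^{k+1}.$$

\smallskip

{\it The integral $I$ is zero.} We first check that $\psi$ restricts to zero
on every component $D$ of $Y'\setminus Y^\circ$. Suppose that $D$ lies over a
point of $\Gamma$, with local parameter $t$. Since $\sigma_-$ vanishes on
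the general fibers of $Y'\to\Gamma$, we have $\sigma_-\wedge dt=0$ on $Y'$.
At a general point of $D$ we can write $t=x^e$, where $x$ is an equation of
$D$. Then $\sigma_-\wedge dx=0$, that is, $\sigma_-|_D=0$. Suppose instead
that $D$ dominates $\Gamma$. Then $p(D)$ lies in a component of
$\Delta\cap P'$ dominating $\Gamma$. This component is uniruled of dimension
$2m$, so $\tau^m$ vanishes on it, and $\sigma_+^m|_D=0$.

By the seesaw principle, $q^*H$ and $\iota^*q^*H$ are isomorphic on $Y^\circ$.
So the class of $\omega-\iota^*\omega$ on $Y'$ is a combination of the divisors
$D$. Since $\iota^*\psi=-\psi$, we get
$$2I=\int_{Y'}\psi\wedge(\omega^{k+1}-\iota^*\omega^{k+1})
=\int_{Y'}\psi\wedge(\omega-\iota^*\omega)\wedge
\sum_{a=0}^k\omega^a\wedge\iota^*\omega^{k-a}=0.$$

\smallskip

{\it The integrand has constant sign.} This is quaternionic linear algebra,
in the spirit of Verbitsky's use of Wirtinger's inequality \cite{Ve}. Let
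$y\in Y'$ be general. The hyperk\"ahler structure gives an antilinear
isometry $J$ of $T_yY$, with $J^2=-1$, such that $V^\perp$ is the hermitian
complement of $JV$ for every complex subspace $V$.

The space $R=T_yY'$ contains $\cF_y^\perp$ as a hyperplane, so $R^\perp$ is a
hyperplane of $\cF_y$. Let $Q$ be the hermitian complement of $R^\perp$ in
$R$. It is also the hermitian complement of $R^\perp+JR^\perp$ in $T_yY$, so it
is $J$-invariant, of dimension $2m+2$. On $R$, both $\sigma_+$ and $\sigma_-$
have $R^\perp$ in their kernel. Put $\alpha=\sigma_-|_Q$ and
$\beta=\sigma_+|_Q$. Up to a non-zero constant depending only on $k$ and $m$,
the integrand at $y$ is the volume form of $R$ multiplied by the hermitian
product
$$\langle\alpha\wedge\beta^{m-1},\beta^m\rangle.$$

The form $\alpha$ vanishes on a hyperplane of $Q$, so it is decomposable. The
form $\beta$ is degenerate, since its kernel contains the line $\cF_y\cap Q$.
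Normalize $\sigma$ once and for all by a constant. Using the transitivity of
$Sp(m+1)$ and $Sp(m)$ on unit spheres, we find an orthonormal basis
$e_1,f_1,\dots,e_{m+1},f_{m+1}$ of $Q^*$ in which
$$\sigma|_Q=\sum e_i\wedge f_i,\qquad\alpha=e_1\wedge(\lambda f_1+se_2).$$
As $0=\beta^{m+1}=(1-\lambda)(\sigma|_Q)^{m+1}$, we have $\lambda=1$. With
$\Pi=\bigwedge_{i\geq3}e_i\wedge f_i$, this gives
\begin{align*}
\beta^m&=m!\,(e_2\wedge f_2-s\,e_1\wedge e_2)\wedge\Pi,\\
\alpha\wedge\beta^{m-1}&=e_1\wedge f_1\wedge\beta^{m-1}
+(m-1)!\,s\,e_1\wedge e_2\wedge\Pi.
\end{align*}
The covector $f_1$ does not occur in $\beta^m$, and so
$$\langle\alpha\wedge\beta^{m-1},\beta^m\rangle=-m!\,(m-1)!\,|s|^2.$$

\smallskip

Comparing the two computations, we find that $s=0$ at every general point
of $Y'$. The kernels of $\alpha$ and $\beta$ are then orthogonal for the metric.
The first contains the projection of $\cE_y$ to $Q$, and the second contains
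$\cF_y\cap Q$. So $\cE_y$ is orthogonal to the line $\cF_y\cap Q$.

When the tangent direction of $\Gamma$ varies, this line runs over all the
lines of $\cF_y$. The tangent directions of general curves $\Gamma$ are dense
among all tangent directions of $B$. By continuity, $\cE$ is orthogonal to
$\cF$ on $Y^\circ$. Since $\cE\subset\cF^\perp$, it is the hermitian complement
of $\cF+J\cF$, and in particular it is $J$-invariant. Its hermitian
complement is thus the holomorphic subbundle $\cE^\perp$.

An orthogonal holomorphic splitting is parallel for the Chern connection.
Hence the Ricci-flat metric has reducible holonomy on a small open subset
of $X$. But this metric is real analytic, so its local holonomy group is
$Sp(n)$, which is irreducible. This is the desired contradiction.

\medskip

We can now put the pieces together.

\medskip

{\bf Theorem 7:} {\it Let $L$ be a non-uniruled compact connected lagrangian
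submanifold of an irreducible hyperk\"ahler manifold $X$. The following are
equivalent:

a) $L$ is a set-theoretic fiber of a holomorphic lagrangian fibration on $X$;

b) some connected neighbourhood of $L$ has a non-constant holomorphic function;

c) $T_L$ is pseudoeffective.

These conditions hold as soon as a cover of $L$ has a non-zero holomorphic
vector field. They imply that $L$ is an \'etale quotient of a torus.}

\medskip

{\it Proof:} Clearly a) implies b). A function as in b) is constant on $L$, and
its first non-zero term of positive order along $L$ is a section of some
$S^jT_L$. So b) implies c). Assume c).

\smallskip

{\it If $X$ is projective, then $L$ is a torus quotient.} Take the cover
$F\times W$ of Proposition 5, and put $k=\dim F$, $m=\dim W$. By c), $k>0$.
Suppose that $m>0$. Let $p:\cN\to\cP$ be given by Lemma 4c), with $\cP$
retracting onto $W$. Its fibers are tori, isotropic because the class of
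$\sigma$ vanishes on them. We shall make this family algebraic and
contradict Proposition 6.

Fix an ample $H$ on $X$. The points of a fiber about which $H$ is symmetric
form a finite \'etale family over $\cP$. So, after passing to a cover of $\cP$
and of $W$, the fibers have an origin for which $H$ is symmetric, and a level
three structure. Let $\mathcal M$ be the scheme of pairs $(A,f)$, where $A$ is
a polarized abelian variety with level three structure, and $f:A\to X$ is a
morphism such that $f^*H$ is symmetric and induces the polarization. It is
a locally closed subscheme of a relative Hom scheme over a fine moduli space,
so its components are quasi-projective.

The classifying map $\cP\to\mathcal M$ is a local isomorphism. Indeed, a
small deformation of the map of a fiber to $X$ lifts to $\cN$. The lift is
an isomorphism onto a fiber of $p$, and the origin and the level structure
deform uniquely. Consider the open subset of $\mathcal M$ where $\mathcal M$ is
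smooth and the evaluation map to $X$ is \'etale along the whole fiber of the
universal family. Let $P^\circ$ be its component containing the image of
$\cP$, and $Y^\circ$ the universal family over $P^\circ$.

Next we show that the leaves of $\cG$ are algebraic. Choose
$\gamma_1,\dots,\gamma_k\in H_1(F,\mathbb Z)$ forming a complex basis of the
Lie algebra of $F$. The closed forms $\eta_{\gamma_i}$ on $\cP$ restrict to zero
on $W$, so they are the differentials of functions $t_i$ vanishing on $W$.
Near $W$, the map $t=(t_1,\dots,t_k)$ is a submersion defining $\cG$.

A compact K\"ahler lagrangian submanifold of a holomorphic symplectic
manifold has unobstructed deformations, all lagrangian (Ran, Voisin; see
\cite{Vo}, \cite{BM}). The map $t\circ p$ is constant on each deformation of
$F\times W$ in $\cN$. The derivative of this constant in the direction of a
holomorphic one-form $\xi$ is, up to sign, $(\int_{\gamma_i}\xi)_i$. Hence there
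is a holomorphic family of deformations $L_t$, for small $t\in\C^k$, with
$L_t$ contained in the level $t$. The inclusion $T_{L_t}\subset\cF^\perp$
gives $\cF\subset T_{L_t}$. So $L_t=p^{-1}(W_t)$, where $W_t$ is a deformation of
$W$ which is lagrangian in a leaf of $\cG$.

The conormal bundle of $W_t$ in its leaf is $T_{W_t}$. By semicontinuity it
is not pseudoeffective for $t$ outside a countable union of proper analytic
subsets. For such $t$, Lemma 1a) shows that the corresponding leaf in
$P^\circ$ is algebraic. These leaves fill a set of positive measure. As Chow
varieties have countably many components, $\cG$ is defined by a rational map
$g:P^\circ\dasharrow B$ with irreducible general fibers. Locally $g$ factors
through the space of leaves, so its indeterminacy locus is a union of
leaves. Remove this locus; it misses the image of $W_t$ for general $t$.
Then choose a compactification $(P,\Delta)$ as in Proposition 6.

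For very general $t$, the fiber $P_b$ containing the image of $W_t$ is a
general fiber. It is smooth, and $\Delta_b=\Delta\cap P_b$ has simple normal
crossings. The form $\tau$, constructed at the start of the proof of
Proposition 6, is holomorphic on $P$ and non-degenerate on $\cG$. So $\tau^m$
defines an effective canonical divisor $K$ of $P_b$ supported in
$\Delta_b$. The divisor $D=K+\frac12\Delta_b$ has support $\Delta_b$, which is
disjoint from the image of $W_t$. By Lemma 1b), $\kappa_\sigma(D)=0$.

An effective divisor with $\kappa_\sigma=0$ equals the negative part of its
divisorial Zariski decomposition \cite[Chapter V]{N}. So the components of
$\Delta_b$ are components of the diminished base locus of
$K_{P_b}+\frac12\Delta_b$. For a klt pair all such components are uniruled
\cite[Theorem A]{BBP}. This contradicts Proposition 6, and so $m=0$.

\smallskip

{\it The same holds for arbitrary $X$.} By Voisin's theorem \cite{Vo}, $L$
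deforms as a lagrangian submanifold in every small deformation $X'$ whose
period lies in the kernel of $H^2(X,\C)\to H^2(L,\C)$. This kernel is defined over
$\mathbb Q$. Approximating the plane
$\langle{\rm Re}\,\sigma,{\rm Im}\,\sigma\rangle$ by a rational plane in it, we get a
projective $X'$ containing a deformation $L'$ of $L$. It is not uniruled.
The bundle $U$ of Lemma 2 is non-zero by c), so $T_{L'}$ is pseudoeffective by
Lemma 4a). Hence $L'$ is a torus quotient. The real Chern classes $c_1$ and
$c_2$ of $L$ then vanish, and by Yau's theorem $L$ is a torus quotient too.

\smallskip

{\it A torus quotient is a fiber.} Write $L=A/G$, where $G$ acts freely and
contains no non-trivial translation. On the corresponding cover $\cN$ of a
neighbourhood of $L$, the deformations of $A$ give a $G$-equivariant lagrangian
fibration $\cN\to\cP$. The group acts faithfully on
$T_{[A]}\cP=H^0(\Omega^1_A)$, so a general fiber embeds in $X$. By the Fact, it is
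a fiber of a holomorphic lagrangian fibration $f$. Then $f$ contracts all the
fibers of $\cN\to\cP$. Since $f$ is equidimensional \cite{M1}, the induced map
on $\cP$ has discrete fibers. So $L$ is open and closed in a fiber of $f$, and
this fiber is connected. This proves a).

\medskip

The theorem excludes the intermediate Kodaira dimensions for lagrangian
submanifolds which are positive enough. Note that the small deformations of
$L$ fill an open subset of $X$ exactly when $L$ has maximal Albanese dimension.

\medskip

{\bf Corollary 8:} {\it A lagrangian submanifold $L\subset X$ is either of
general type or a set-theoretic fiber of a holomorphic lagrangian fibration,
in each of the following cases:

a) $K_L$ is nef and $L$ has maximal Albanese dimension (for instance, the
normal bundle of $L$ is globally generated);

b) the normal bundle of $L$ is nef and $K_L$ is semiample.}

\medskip

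{\it Proof:} In both cases $L$ is not uniruled. Suppose that it is not of
general type. In case a), by \cite[Theorem 13]{K}, a cover of $L$ is
birational to $F\times W$, with $F$ abelian of positive dimension and $W$ of
general type. We may take $W$ minimal. Birational minimal models are
isomorphic in codimension one, so the vector fields of $F$ give vector
fields on this cover. In case b), $\Omega^1_L$ is nef, and by \cite{Ho} a cover
of $L$ is the product of an abelian variety of dimension $n-\kappa(L)$ and a
canonically polarized manifold. In both cases Theorem 7 applies.

\medskip

{\bf Remark 9:} Theorem 7 fails for uniruled $L$. If $C$ is a smooth rational
curve on a K3 surface $S$, then $C^{[n]}=\mathbb P^n\subset S^{[n]}$ is lagrangian
with ample tangent bundle. It is not a fiber, since its self-intersection
is not zero.

\medskip

{\bf Remark 10:} The nefness of $K_L$ is needed in Corollary 8a). In fact,
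{\it a lagrangian submanifold birational to a torus need not be a fiber,
even of a meromorphic fibration.}

Let $A=E\times E'$ be a product of elliptic curves, let
$T=\{x\in A^4\mid\sum x_i=0\}$, and let $X\to T/\mathfrak S_4$ be the generalized
Kummer sixfold. Put $y_i=x_1+x_{i+1}=(e_i,e'_i)$ for $i=1,2,3$. The group
$\mathfrak S_4$ acts on the $y_i$ by permutations with an even number of sign
changes. The transpositions have fixed loci $y_i=\pm y_j$, and the symplectic
form is $\sum de_i\wedge de'_i$. For general constants $c_i$, let $C$ be a
connected component of
$$\{e'_1=c_1,\quad e_2=c_2,\quad e_3=c_3\}\subset T.$$
It is a lagrangian torus.

Suppose that $g\neq1$ sends a point $z\in C$ into $C$. The last two equations
force $g$ to exchange $y_1$ with $\varepsilon y_i$, for some $i\in\{2,3\}$ and
$\varepsilon=\pm1$, and to fix the remaining coordinate. The equations then
give $y_1=\varepsilon y_i$ at $z$, so $gz=z$. The four loci
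$C\cap\{y_1=\varepsilon y_i\}$ are disjoint transverse intersections, and they
are unions of elliptic curves. Near each of them, $X$ is the quotient by $g$ of
the blow-up of $T$ along the fixed locus of $g$. Moreover $T_zC$ meets the
$(-1)$-eigenspace of $g$ only in zero. Hence the blow-up $L$ of $C$ along these
curves embeds in $X$ as a lagrangian submanifold.

Since $h^0(\Omega^1_L)=3$, the small deformations of $L$ are those obtained by
translating $C$. The tangent space of $C$ has three conjugates under
$\mathfrak S_4$. So three members of this family pass through a general point
of $X$, and the family is not a fibration.

\end{document}
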